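# Feigenbaum networks with infinitely many sinks: a threshold at the dimension of the attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quadratic maps at the Feigenbaum parameter, coupled through the function $u|u|^s$ of their differences, with $0\le s\le 2$. Whether sinks accumulate on the synchronized attractor is decided by the Hausdorff dimension $d=0.538\ldots$ of the Feigenbaum attractor.

For $s\ge d$, two units have infinitely many sinks on an open set of couplings. For $s=d$, all large powers of two occur as periods. For cubic coupling ($s=2$), every positive coupling strength works, and the result extends to any number of units.

For $s<d$, the synchronized attractor has a neighbourhood without sinks. This covers the linear networks of Carvalho, Vilela Mendes and Seixas, and shows that the infinite family of stable orbits in their proof does not exist.

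## 1. Introduction

The subject of this paper is the network
$$x_i(t+1)=1-\mu_*\Big\{x_i(t)+\sum_{j\ne i}W_{ij}\,\psi\big(x_j(t)-x_i(t)\big)\Big\}^2,\qquad \psi(u)=u|u|^s, \tag{1}$$
where $i=1,\dots,N$, $W_{ij}>0$ and $\mu_*=1.401155\ldots$. An isolated unit follows the Feigenbaum map $f(x)=1-\mu_*x^2$. Its attractor $\Lambda$ is a Cantor set of Hausdorff dimension $d=0.538\ldots$ [1, 2]. For all weights, the network has the synchronized invariant set $\Delta=\{(x,\dots,x):x\in\Lambda\}$. A *sink* is a periodic orbit whose multipliers all lie inside the unit circle.

The linear case $s=0$ was introduced by Carvalho, Vilela Mendes and Seixas [3], who also suggested state-dependent weights of the general form used in (1). Their theorem states that two units with a small symmetric linear coupling have sinks of all sufficiently large periods $2^n$. The argument continues the out-of-phase orbits of the uncoupled system by an implicit function theorem, used uniformly in $n$. We shall see that this cannot work. The phenomenon they proposed does occur, however, once the coupling vanishes fast enough at synchrony.

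Infinitely many sinks were first found by Newhouse, and near homoclinic tangencies they occur for residual sets of parameters [4, 5]. Berger obtained them at every parameter of locally generic finitely smooth families [6]; see [7] for $C^\infty$ families. Benedicks, Martens and Palmisano constructed codimension two laminations of polynomial maps with infinitely many sinks [8]. In those works the family is generic or is produced by the construction. Here it is given in advance by a formula, and the sinks come from period doubling.

The renormalization of coupled period-doubling maps goes back to Kuznetsov [9], Kook, Ling and Schmidt [10], and Kim and Kook [11]. They found that linear coupling grows under renormalization, with eigenvalues $-2.50\ldots$ and $2$. That analysis uses the derivative of the coupling at synchrony, which vanishes in (1) when $s>0$.

In Sect. 2 we prove that two units have infinitely many sinks for $d\le s\le2$. In Sect. 3 we treat any number of units, first with cubic coupling and then with $s<d$, where we show that the threshold is sharp. Sect. 4 states what remains open.

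## 2. Two units with infinitely many sinks

Take $W_{12}=W_{21}=c>0$:
$$\begin{aligned}x_1(t+1)&=f\big(x_1(t)+c\,\psi(x_2(t)-x_1(t))\big),\\ x_2(t+1)&=f\big(x_2(t)+c\,\psi(x_1(t)-x_2(t))\big).\end{aligned}\tag{2}$$

The mechanism is as follows. The set $\Lambda$ is covered by a cycle of $2^m$ intervals $I_t$. Put the two units in opposite halves of one interval. In one turn of the cycle the coupling displaces them, relative to the size of the interval, by about $c\sum_t|I_t|^s$. As $m$ grows, this sum diverges for $s<d$, stays of order one for $s=d$, and tends to zero for $s>d$. A small displacement acts on both units like a decrease of $\mu$, so different values of $m$ produce different sinks.

Let $\delta=4.669\ldots$ be Feigenbaum's constant.

**Theorem 1.** *Let $d\le s\le2$. There are $c_+,c_->0$, depending on $s$, such that the following holds with $E_s=c_+\delta^{\mathbb Z}\cup c_-\delta^{\mathbb Z}$.*

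*(a) If $s>d$, system (2) has infinitely many sinks for every $c>0$, except that for at most two values of $s$, both different from $2$, we require $c\notin E_s$. The periods of these sinks are powers of two whose exponents have bounded gaps.*

*(b) If $s=d$, then for every $\varepsilon>0$ and every sufficiently small $c$ with $\operatorname{dist}(\log c,\log E_s)\ge\varepsilon$, system (2) has sinks of all periods $2^n$ with $n\ge n_0(c)$.*

*In both cases the sinks converge to $\Delta$.*

**Proof.** After some preliminaries, the proof has five steps. We write it for $N$ units, because Sect. 3.1 will use it again.

Scalar maps act on vectors componentwise. Let $\mathcal C(x)_i$ be the expression in braces in (1), so that the network is $f\circ\mathcal C$. We work with $F=\mathcal C\circ f$. Its periodic orbits correspond to those of the network, with the same periods and multipliers.

Let $g$ be the Feigenbaum function: it is even, $g(0)=1$, and $g(x)=\lambda^{-1}g(g(\lambda x))$. Put
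$$a=-\lambda=-g(1),\qquad \alpha=1/a,\qquad b=g(a),\qquad J=[-a,1].$$
Differentiation gives $g'(x)=g'(g(\lambda x))\,g'(\lambda x)$ and $g'(1)=-\alpha$. We use three published facts.

**(K1)** The rigorous enclosures in [12, 13] give $4.669<\delta<4.67$ and
$$g(x)=1-1.527633x^2+0.104815x^4+0.026706x^6-0.003527x^8+0.000082x^{10}+0.000025x^{12}+\cdots.$$
We need only these consequences:

- $0.3995<a<0.3996$, $\ 0.758<b<0.76$, $\ g(0.65)>0.35$ and $1.19<|g'(a)|<1.2$;
- $g''<0$ on $[-1,1]$;
- on $[b,1]$, $\ |g'|\ge2.09$ and $0.4\le g''/g'\le1.01$;
- on $[-a,a]$, $\ g''\le-2.83$, $\ 2.98\le-g'(y)/y\le3.06$ and $\big|\frac{d}{dy}\log(-g'(y)/y)\big|\le0.13$.

**(K2)** Put $f_0=f$, $\lambda_n=f_n(1)$ and $f_{n+1}(x)=\lambda_n^{-1}f_n(f_n(\lambda_nx))$. Then $f_n\to g$ exponentially fast on a complex neighbourhood of $[-1,1]$ [12, 14].

**(K3)** The local unstable manifold of renormalization is a regular analytic curve of even maps $g_\zeta$, with $g_0=g$, and renormalization sends $g_\zeta$ to $g_{\delta\zeta}$. The curve is transverse to the hybrid classes. For small real $\zeta$, the map $g_\zeta$ is hybrid equivalent to $1-\chi(\zeta)x^2$, where $\chi$ is continuous and strictly monotone and $\chi(0)=\mu_*$ [14].

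We shall renormalize with prescribed scale factors:
$$\mathcal RH(x)=\lambda^{-1}H(H(\lambda x)),\qquad \mathcal R_nH(x)=\lambda_n^{-1}H(H(\lambda_nx)).$$
After conjugating $g_\zeta$ by the dilation with factor $\prod_{j\ge1}\big(g_{\zeta\delta^{-j}}(1)/\lambda\big)$, we have $\mathcal Rg_\zeta=g_{\delta\zeta}$.

Let $\tau_0(z)=\lambda z$, and let $\tau_1(z)>0$ solve $g(\tau_1(z))=\lambda z$. Both maps send $[-1,1]$ into itself with $|\tau_i'|\le a$. They send $J$ onto $[-a,a^2]$ and $[b,1]$ respectively. Also
$$\tau_1(1)=1,\qquad \tau_1(g(x))=g(\lambda x),\qquad 1/\tau_1'=\alpha|g'\circ\tau_1|,\qquad \kappa:=(1/\tau_1')'=(g''/g')\circ\tau_1 .$$
Define $\tau_{n,0},\tau_{n,1}$ in the same way from $f_n$ and $\lambda_n$. Then
$$f_n\circ\tau_{n,1}=\tau_{n,0},\qquad f_n\circ\tau_{n,0}=\tau_{n,1}\circ f_{n+1}. \tag{3}$$
For $1\le t\le2^m$, write $2^m-t=\sum_k i_k2^k$ in binary, and define the *chart* $\sigma_{m,t}=\tau_{0,i_0}\circ\cdots\circ\tau_{m-1,i_{m-1}}$. By (3),
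$$f\circ\sigma_{m,t}=\sigma_{m,t+1}\quad(t<2^m),\qquad f\circ\sigma_{m,2^m}=\sigma_{m,1}\circ f_m. \tag{4}$$
The intervals $\sigma_{m,t}([-1,1])$ form the $m$-th cycle covering $\Lambda$.

For large $m$, the charts are univalent with uniformly bounded distortion on a fixed complex neighbourhood of $[-1,1]$. Let $U$ be the complex $r$-neighbourhood of $[-1,1]$, with $r$ much smaller than the size of that neighbourhood. Then $\lambda U$ and $g(\lambda U)$ are compactly contained in $U$.

By (K2) and Bowen's formula [15],
$$Z_m:=\sum_t|\sigma_{m,t}'(0)|^s\asymp\omega^m,$$
where $\omega=\omega(s)$ is strictly decreasing and $\omega(d)=1$.

### First step: the unstable direction

On the bounded holomorphic maps $U^N\to\mathbb C^N$, the derivative of $\mathcal R$ at $g$ is compact. It acts on the $i$-th component by
$$(L_ih)(x)=\lambda^{-1}\big[g'(g(\lambda x_i))\,h(\lambda x)+h(g(\lambda x))\big].$$
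For $N=1$ we write $L$. Then $L(\eta\circ g)=(T\eta)\circ g$, where
$$T\eta=\tau_0^*\eta+\tau_1^*\eta,\qquad \tau^*\eta=(\eta\circ\tau)/\tau'.$$
This operator, and the use of invariant cones for it, come from Eckmann and Epstein [16] and Jiang, Morita and Sullivan [17]. We need a quantitative description of its dual eigenvector. Note that
$$(T\eta)'=\eta'\circ\tau_0+\eta'\circ\tau_1+\kappa\,\eta\circ\tau_1. \tag{5}$$
By (K3), $\partial_\zeta g_\zeta|_{\zeta=0}=\varphi\circ g$, with $\varphi\ne0$ and $T\varphi=\delta\varphi$.

**Lemma 1.** *There is a positive measure $\nu$ on $J$, of mass at most $1.32$, such that*
$$\ell(\eta)=\eta(1)+\int\eta'\,d\nu$$
*satisfies $\ell\circ T=\delta\ell$ on $C^1(J)$. If $\ell(\eta)=0$, then $\|(T\eta)'\|_\infty\le4.3\|\eta'\|_\infty$.*

*Proof.* Let $\nu$ be any positive measure of mass at most $2$, and define $\ell$ as above. We have $T\eta(1)=(\alpha^2-\alpha)\eta(1)+\alpha\int_J\eta'$. Together with (5), this gives $\ell(T\eta)=\delta_\nu\eta(1)+\int\eta'\,d\tilde\nu$, where
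$$\delta_\nu=\alpha^2-\alpha+\int\kappa\,d\nu,\qquad \tilde\nu=(\tau_0)_*\nu+(\tau_1)_*\nu+\Big(\alpha-\int_{\{\tau_1(z)<x\}}\kappa\,d\nu\Big)dx.$$
Since $\int\kappa\,d\nu\le2.02<\alpha$, the measure $\tilde\nu$ is positive. Its mass is at most $2\nu(J)+\alpha+1$. Since $\alpha>2.5$, we have $5+\alpha\le2(\alpha^2-\alpha)$, so $\tilde\nu/\delta_\nu$ again has mass at most $2$.

By the Schauder–Tychonoff theorem, $\nu\mapsto\tilde\nu/\delta_\nu$ has a fixed point. For this fixed point, $\ell\circ T=\delta_\nu\ell$.

If $\ell(\eta)=0$, then $|\eta|\le2.25\|\eta'\|_\infty$ on $[b,1]$, and (5) gives the stated bound. As $\delta>4.3$, it follows that $\ell(\varphi)\neq0$, and hence $\delta_\nu=\delta$. Finally, $\nu(J)\le(\alpha+1)/(\delta-2)<1.32$. ∎

Rescale $\zeta$ so that $\ell(\varphi)=1$. Then $\delta^{-j}T^j1\to\varphi$ in $C^1(J)$. The operator $T$ preserves the nonnegative nondecreasing functions, by (5) and because on them $T\eta\ge\alpha(|g'\circ\tau_1|-1)\,\eta\circ\tau_1$. So $\varphi$ is nonnegative and nondecreasing. Being analytic and nonzero, it is positive on $[b,1]$. The same two formulas then give
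$$\varphi>0,\qquad\varphi'>0\qquad\text{on }J. \tag{6}$$

A function $u$ analytic near $[-1,1]$ can be written uniquely as $u=\eta\circ g+g'\xi$, with $\eta,\xi$ analytic and $\xi$ even. Define $\hat\ell(u)=\ell(\eta+\xi)$. For a function $h$ of $N$ variables, define $\hat\ell(h)$ by restricting $h$ to the diagonal.

**Lemma 2.** *We have $\hat\ell\circ L_i=\delta\hat\ell$, and the spectral radius of $L_i$ on $\ker\hat\ell$ is at most $4.3$. The formula $\hat\ell(\eta\circ g+g'\xi)=\ell(\eta+\xi)$ also holds when $\xi$ is not even.*

*Proof.* The first claim follows from the identity
$$L(\eta\circ g+g'\xi)=(T\eta+\tau_1^*\xi)\circ g+g'\,\tau_0^*\xi. \tag{7}$$
By (7), the functional $\Theta(\xi)=\hat\ell(g'\xi)-\ell(\xi)$ satisfies $\Theta(\tau_0^*\xi)=\delta\Theta(\xi)$. Since $\|\tau_0^*\|\le\alpha<\delta$, it vanishes. This proves the last claim.

By compactness, it remains to exclude $L_ih=\beta h$ with $h\neq0$, $\hat\ell(h)=0$ and $|\beta|>4.3$. Decompose the restriction of $h$ to the diagonal with $\xi$ even. Then (7) gives $\xi=0$, and Lemma 1 gives $\eta=0$. So $h$ vanishes on the diagonal.

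Expand $h$ in powers of the differences $x_j-x_i$. A nonzero coefficient $k(x_i)$ of lowest order $n\ge1$ satisfies
$$\beta k(x)=\lambda^{n-1}\big[g'(g(\lambda x))\,k(\lambda x)+g'(\lambda x)^n\,k(g(\lambda x))\big].$$
Taking suprema on $[-1,1]$ gives $|\beta|\le a^{n-1}(\alpha+1.2^n)<3.8$, a contradiction. ∎

Thus deep renormalization decouples the units.

**Lemma 3.** *There is $\rho>0$ such that, uniformly for $\|h\|\le\rho\delta^{-k}$ and as $m,k\to\infty$,*
$$\mathcal R_{m+k-1}\cdots\mathcal R_m(f_m+h)=g_{\zeta_1}\times\cdots\times g_{\zeta_N}+o(1),\qquad \zeta_i=\delta^k\hat\ell(h_i).$$

*Proof.* By Lemma 2, there is an equivalent norm in which $\mathbf L=D\mathcal R(g)$ has norm $\delta$. Write the $j$-th iterate as $f_{m+j}+h^{(j)}$. By (K2) and Cauchy's estimates, for some $\theta<1$,
$$h^{(j+1)}=\mathbf Lh^{(j)}+O\big(\theta^{m+j}\|h^{(j)}\|+\|h^{(j)}\|^2\big).$$
For small $\rho$ and large $m$, induction gives $\|h^{(j)}\|=O(\rho\delta^{j-k})$ for $j\le k$. Summing the errors,
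$$\delta^{k-j}h^{(j)}=\delta^k(\mathbf L/\delta)^jh+O(\theta^m+\delta^{j-k}).$$
Fix $K$ and take $j=k-K$. By Lemma 2, the $i$-th component of $h^{(k-K)}$ is
$$\delta^{-K}\zeta_i\,\varphi(g(x_i))+O(\delta^{-2K})+o(1).$$
The same expansion holds for $g_{\delta^{-K}\zeta_i}-g$.

At $n$ steps from the end, the Lipschitz constant of $\mathcal R$ is $\delta\,(1+O(\delta^{-n})+o(1))$. So the last $K$ steps magnify the difference by $O(\delta^K)$, and the final error is $O(\delta^{-K})+o(1)$. Now let $K\to\infty$. ∎

### Second step: the side of the unstable manifold that carries the cascade

**Lemma 4.** *There is $\zeta_*<0$ such that, for small negative $\zeta\notin\zeta_*\delta^{\mathbb Z}$, the map $g_\zeta$ has a sink of period $2^{n(\zeta)}\ge2$. The integer $n(\zeta)$ is constant between consecutive points of $\zeta_*\delta^{\mathbb Z}$.*

*Proof.* A quadratic map with parameter strictly between two consecutive period doublings has a sink of period $2^n$. Hybrid equivalence preserves such sinks. Since $\mathcal Rg_\zeta=g_{\delta\zeta}$, the doubling values of $\zeta$ form a progression of ratio $\delta$. We only have to show that they are negative.

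Let $\mathcal P$ be the class of $C^1$ maps $p:J\to\mathbb R$ with $0\le p'\le1$ and $p\le\mathrm{id}$. Put $e(p)=1-p(1)=\max(\mathrm{id}-p)$. By (6), for small $\zeta<0$ we have $g_\zeta=p_\zeta\circ g$, with $p_\zeta\in\mathcal P$ and $e(p_\zeta)>0$.

Let $p\in\mathcal P$ with $e=e(p)\le0.35$. Then $\mathcal R(p\circ g)=\hat p\circ g$, where $\hat p=\lambda^{-1}\,p\circ g\circ p\circ\tau_1$. For $z\in J$ put $x=\tau_1(z)$ and $y=g(p(x))$. Then $a\le p(x)\le x$ and $-a\le y\le b\le x$. Hence
$$\hat p'(z)=p'(y)\,p'(x)\,\frac{g'(p(x))}{g'(x)}\in[0,1],$$
$$z-\hat p(z)=\alpha\big[p(y)-g(x)\big]\ge\alpha\big[g(p(x))-g(x)-(x-p(x))\big]\ge0,$$
where the last inequality uses $|g'|>1$ on $[a,1]$. So $\hat p\in\mathcal P$.

At $z=1$ we get $e(\hat p)\ge\alpha[g(1-e)+a-e]$. The right side is concave in $e$, vanishes at $0$, and exceeds $1$ at $0.35$. Therefore $e(\hat p)\ge e/0.35$, and $e(\hat p)>1$ if $e=0.35$.

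Iterate this operation on $p_\zeta$ for $\zeta\in[\zeta_0,0]$, with $\zeta_0<0$ small. Let $j$ be the first step at which $e$ reaches $0.35$ for some parameter, and let $\zeta_1$ be the closest such parameter to $0$. On $[\zeta_1,0]$ step $j+1$ is defined, and the resulting $e$ passes continuously from a value above $1$ to $0$. So it equals $1$ at some $\zeta<0$.

For this $\zeta$, the critical point of $g_\zeta$ has period $2^{j+1}$. At each of the levels $0,\dots,j$, its orbit alternates between $[-a,a]$ and $[a,1]$. This is the kneading sequence of a superstable orbit of the doubling cascade. It occurs at exactly one quadratic parameter [18], which lies below $\mu_*$. So $\chi$ is increasing. ∎

### Third step: the out-of-phase return map

Put $\varepsilon_m=\|W\|\omega^m$ and assume that it is small. By (4), the map $F^{2^m}$ in the chart $\sigma_{m,2^m}$ is
$$H_m=\mathcal C_{2^m}\circ\cdots\circ\mathcal C_1\circ f_m,\qquad \mathcal C_t=\sigma_{m,t}^{-1}\circ\mathcal C\circ\sigma_{m,t}.$$
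For a chart $\sigma$ let
$$v_\sigma(z,w)=\frac{\psi(\sigma(w)-\sigma(z))}{\sigma'(z)}.$$
Then $\mathcal C_t(z)_i=z_i+\sum_jW_{ij}\,v_{\sigma_{m,t}}(z_i,z_j)+O\big(\|W\|^2|\sigma_{m,t}'(0)|^{2s}\big)$. The first-order terms have total size $O(\varepsilon_m)$, so Cauchy's estimates give
$$H_m=\big(\mathrm{id}+V+O(\varepsilon_m^2)\big)\circ f_m,\qquad V_i(z)=\sum_{j\neq i}W_{ij}\sum_tv_{\sigma_{m,t}}(z_i,z_j). \tag{8}$$
This holds on a complex neighbourhood of all real configurations if $s=2$. For other $s$, it holds near the configurations in which the units are a definite distance apart.

Divide the units into two nonempty groups, *lagging* and *leading*; in (2) each group has one unit. Let $w_i$ be the sum of $W_{ij}$ over the group not containing $i$. Let $S_m$ act by $\tau_{m,1}$ on the lagging coordinates and by $\tau_{m,0}$ on the leading ones.

In both applications of $H_m$ in $H_m^2\circ S_m$, the coupling acts while one group is near $[-a,a]$ and the other is near $[b,1]$. So (8) applies, and (3) gives
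$$G_m:=S_m^{-1}\circ H_m^2\circ S_m=f_{m+1}+h\quad\text{on }U^N,\qquad\|h\|=O(\varepsilon_m).$$

Now restrict $h_i$ to the diagonal. Units in the same group coincide there, so they do not interact. By the chain rule and (K2), the restriction is $w_i\sum_\sigma u^\sigma_\pm+o(\varepsilon_m)+O(\varepsilon_m^2)$. The sum is over the charts of level $m$, the sign is $+$ for lagging units and $-$ for leading units, and
$$\begin{aligned}u_+^\sigma(x)&=\frac{g'(x)}{\lambda}\,v_\sigma\big(\lambda x,g(\lambda x)\big)+\frac{v_\sigma\big(\tau_1(g(x)),\lambda g(x)\big)}{\tau_1'(g(x))},\\ u_-^\sigma(x)&=\frac{v_\sigma\big(g(\lambda x),\lambda x\big)}{\tau_1'(g(x))}+\frac1\lambda\,v_\sigma\big(\lambda g(x),\tau_1(g(x))\big).\end{aligned}\tag{9}$$

The sums over $\sigma$ converge after division by $\omega^m$. To see this, write $\sum_\sigma v_\sigma(z,w)=\psi(w-z)K_m(z,w)$. Then
$$K_{m+1}(z,w)=\sum_{i=0,1}\Big|\frac{\tau_{m,i}(w)-\tau_{m,i}(z)}{w-z}\Big|^{1+s}\,\frac{K_m(\tau_{m,i}(z),\tau_{m,i}(w))}{|\tau_{m,i}'(z)|}.$$
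By bounded distortion, the functions $\omega^{-m}K_m$ are uniformly bounded and holomorphic near $[-1,1]^2$. Up to summable errors, they therefore evolve under $\omega^{-1}$ times a fixed transfer operator, with positive Lipschitz weights and contracting branches. On the diagonal the weights are $|\tau_i'|^s$, so the leading eigenvalue of that operator is $\omega$. The Ruelle–Perron–Frobenius theorem [19] gives convergence on $[-1,1]^2$, and Vitali's theorem extends it to a complex neighbourhood.

Hence there are constants $A_\pm$, depending only on $s$, such that
$$\hat\ell(h_i)=-w_i\,\omega^m\big(A_\pm+o(1)\big)+O(\varepsilon_m^2). \tag{10}$$

### Fourth step: the sign of the shift

For large $m$, every chart satisfies
$$|\sigma''/\sigma'|\le\tfrac14\quad\text{on }J. \tag{11}$$
Indeed, the nonlinearity $\mathcal N\sigma=\sigma''/\sigma'$ obeys $\mathcal N(\sigma\circ\tau)=(\mathcal N\sigma\circ\tau)\,\tau'+\mathcal N\tau$. On $J$ we have $\tau_1'<0.192$ and $|\mathcal N\tau_1|=\kappa\tau_1'<0.194$. Thus composition with $\tau_0$ or $\tau_1$ turns the bound $1/4$ into at most $0.242$. This margin absorbs the difference between $\tau_{n,i}$ and $\tau_i$ for large $n$. The contribution of the finitely many remaining levels decays geometrically with $m$.

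**Lemma 5.** *If $0\le s\le2$ and $\sigma$ satisfies (11), then $\hat\ell(u_\pm^\sigma)\le-|\sigma(1)-\sigma(0)|^s$. Consequently $A_\pm>0$.*

*Proof.* By homogeneity, we may take $\sigma$ increasing with $\sigma(1)-\sigma(0)=1$. By (11), on $[0,1]$ the function $1/\sigma'$ lies between $4(1-e^{-1/4})$ and $4(e^{1/4}-1)$. Hence
$$0.88\le\sigma'\le1.14\ \text{ on }[0,1],\qquad 0.79\le\sigma'\le1.25\ \text{ on }[-a,0].$$
So $M=\sigma(1)-\sigma(-a)$ lies in $[1.31,1.5]$.

Put $q=1+s\in[1,3]$. For $y\in[-a,a^2]$, let $\hat y\in[b,1]$ be the positive preimage of $y$ under $g$, and define
$$D_0=\sigma(\hat y)-\sigma(y),\quad D=\sigma(g(y))-\sigma(y),\quad R=\frac{-y}{g'(y)\,\sigma'(g(y))},\quad Q=\frac{1-D^q}{y}.$$
We claim that $\hat\ell(u^\sigma_\pm)=-\alpha\,\ell\big(z\mapsto\Phi_\pm(\lambda z)\big)$, where
$$\Phi_+=\frac{|g'(\hat y)|}{\sigma'(\hat y)}D_0^q+\frac{D^q}{\sigma'(y)},\qquad \Phi_-=\frac{|g'(\hat y)|}{\sigma'(\hat y)}+\frac{D_0^q}{\sigma'(y)}-RQ.$$
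For $u_+^\sigma$ this is Lemma 2 applied to (9). The first term of $u^\sigma_-$ equals $\alpha D^q g'(g(y))/\sigma'(g(y))$, with $y=\lambda x$. Split $D^q=1+(D^q-1)$. The first part is a function of $g(x)$. The second part equals $g'(x)\,\alpha RQ$, because $g'(x)=g'(g(y))\,g'(y)$. Lemma 2 again gives the claim.

Since $1.32a<0.53$, Lemma 1 gives
$$\ell\big(\Phi(\lambda\,\cdot)\big)\ge\Phi(-a)-0.53\max(\sup\Phi',0). \tag{12}$$

Three of the terms above decrease with $y$. The factor $|g'(\hat y)|/\sigma'(\hat y)$ decreases because $g''/g'\ge0.4>1/4$ on $[b,1]$. The function $D_0$ also decreases, so the first terms of $\Phi_+$ and $\Phi_-$ decrease. The term $D_0^q/\sigma'(y)$ has logarithmic derivative at most $-0.79/1.5+1/4<0$.

Next we bound $D$, using (K1). On the whole interval, $g(y)-y\ge0.8$, so $D\ge0.63$. Moreover,
$$\begin{aligned}y\ge0:&\quad D\le1,&&-1.7\le D'<0;\\ y\le0:&\quad D\le1+1.25|y|-0.88\cdot1.49\,y^2\le1.3,&&-1.25\le D'\le0.58.\end{aligned}$$
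Also $D''\le\sigma'(g(y))\,(1.2^2/4-2.83)+1.25/4<0$.

For $\Phi_+$, we have $\Phi_+(-a)\ge\alpha M^q/1.14\ge2.19M^q$ and
$$\Phi_+'\le(3\cdot0.58+0.25)M^q/0.79\le2.52M^q.$$
So the right side of (12) exceeds $0.8$.

For $\Phi_-$, the bounds on $D$ give
$$|(D^q)'|\le3\cdot1.3^2\cdot1.25<6.34,\qquad (D^q)''\le q(q-1)D^{q-2}D'^2\le6\cdot1.7^2=17.34.$$
Since $Q(y)=-\int_0^1(D^q)'(\theta y)\,d\theta$, we get $|Q|\le6.34$ and $-Q'\le8.67$. Furthermore, $0<R\le0.382$ and $|R'/R|\le0.13+1.2/4=0.43$. Therefore
$$\Phi_-'\le-(RQ)'\le0.382\,(8.67+0.43\cdot6.34)<4.4.$$
At the left endpoint,
$$\Phi_-(-a)\ge2.19+\frac{1.3^q}{1.25}-\frac{1.3^q-1}{1.19\cdot0.88}\ge2.8.$$
So the right side of (12) exceeds $0.4$. As $0.4\alpha>1$, the lemma follows. ∎

### Fifth step: the sinks

Choose $k$ so that $\delta^k\varepsilon_m\in[\rho'/\delta,\rho']$, where $\rho'$ is a small constant for which Lemmas 3 and 4 apply. By (10) and Lemma 5, when $\varepsilon_m$ is small and $m$ is large, the numbers $\zeta_i=\delta^k\hat\ell(h_i)$ lie in a fixed compact interval of small negative numbers.

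Suppose that they all stay a fixed distance from $\zeta_*\delta^{\mathbb Z}$. By Lemma 4, the product $g_{\zeta_1}\times\cdots\times g_{\zeta_N}$ has a sink of period $2^n$, where $n=\max_in(\zeta_i)\ge1$. These products form a compact family, so the sink persists under perturbations of a uniform size. By Lemma 3, for large $m$ and $k$, the $k$-th renormalization of $G_m$ has a sink of period $2^n$.

This gives a sink of $F$ of period
$$2^{m+1+k+n}. \tag{13}$$
The period is exact, because a proper divisor would divide half of (13), and the renormalized orbit would then have period at most $2^{n-1}$. The sink follows the charts of level $m$, so it converges to $\Delta$ as $m\to\infty$.

It remains to avoid $\zeta_*\delta^{\mathbb Z}$. Put $c_\pm=|\zeta_*|/A_\pm$ and $\vartheta=\log_\delta\omega$.

*Case $s>d$.* Here $\varepsilon_m\to0$ for all weights, and (10) gives
$$\log_\delta(\zeta_i/\zeta_*)\equiv\log_\delta(w_i/c_\pm)+m\vartheta+o(1)\pmod1. \tag{14}$$
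Suppose that $0,\vartheta,\dots,N\vartheta$ are distinct modulo $1$. Among any $N+1$ consecutive values of $m$, each unit comes close to an integer in (14) at most once. So at least one of these values works for all units.

Otherwise $\vartheta$ is rational with denominator at most $N$. In that case all large multiples of the denominator work, provided that no $w_i$ lies in the corresponding progression $c_\pm\delta^{\mathbb Z}$.

In either case the good values of $m$ have bounded gaps, and the exponent in (13) is $(1+|\vartheta|)m+O(1)$.

The number $\omega(2)$ lies between the extreme values of $a^2+\tau_1'^2$ on $J$. Hence $0.185<\omega(2)<0.197$, and
$$-1.1<\vartheta(2)<-1.05. \tag{15}$$
For $N=2$, the rational case therefore requires $\vartheta=-1/2$ or $\vartheta=-1$. This happens for at most two values of $s$, and not for $s=2$. Part (a) follows.

*Case $s=d$.* Here $\omega=1$, so $k$ does not depend on $m$, and $k\to\infty$ as $c\to0$. By (10),
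$$\zeta_i=-\delta^kc\,\big(A_\pm+o(1)+O(c)\big).$$
Under the hypothesis of (b), each $\zeta_i$ stays well inside one gap of $\zeta_*\delta^{\mathbb Z}$ for all large $m$. So $n$ is also independent of $m$, and (13) takes every large power of two. $\square$

## 3. Networks with many units

### 3.1 Cubic coupling

For $s=2$ the network is polynomial, and neither symmetry nor smallness of the weights is needed.

**Theorem 2.** *Let $\psi(u)=u^3$. If $2\le N\le10$, the network (1) has infinitely many sinks for every choice of positive weights. For any $N\ge2$, the same holds for all positive weights outside a locally finite union of hyperplanes. The sinks have periods that are powers of two, and they converge to $\Delta$.*

*The same statements hold for every real-analytic $\psi$ with $\psi(u)=u^3+O(u^4)$.*

**Proof.** Divide the units into any two nonempty groups. Since $\psi$ is holomorphic at $0$, formula (8) also holds when units coincide, so all five steps apply.

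By (15), $\vartheta(2)$ is not a rational number with denominator at most $10$. Hence no weights are excluded for $N\le10$. For larger $N$, we exclude at most the hyperplanes $w_i=c_\pm\delta^j$, $j\in\mathbb Z$, which are locally finite among positive weights.

A term $O(u^4)$ adds $O(\omega(3)^m)=o(\omega(2)^m)$ to (8), so it does not change (10). $\square$

### 3.2 Below the threshold

When $s<d$, one turn of a deep cycle nearly synchronizes the units. They then inherit the instability of the periodic orbits of $f$.

**Theorem 3.** *Let $0\le s<d$, $N\ge2$ and $W_{ij}>0$. If $s=0$, assume as in [3] that $\sum_{j\ne i}W_{ij}<1$. Then every periodic orbit meeting a certain neighbourhood of $\Delta$ has a multiplier of modulus greater than $1$. If $s=0$, all these orbits are synchronized.*

**Proof.** We first construct trapping regions, then bound the spread of a periodic orbit, and finally estimate its multipliers.

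*Trapping regions.* Consider a configuration $y$ of small spread $D=\max y-\min y$. Then $\mathcal C(y)_i=\sum_j\pi_{ij}y_j$ is a convex combination, with $\pi_{ij}=W_{ij}|y_j-y_i|^s$ for $j\neq i$ and with $\pi_{ii}$ bounded below. The Jacobian matrix of $\mathcal C$ is nonnegative, with row sums $1$.

Each unit is at distance at least $D/2$ from the maximum or from the minimum. In the first case use the weight $\pi_{ii}$, and in the second use the weight of a minimal unit. This gives, for some $w>0$,
$$\max\mathcal C(y)\le\max y-wD^{1+s}. \tag{16}$$

Let $I=[-1-r,1+r]$ and $\mathcal U_n=\bigcup_t\sigma_{n,t}(I)^N$. For large $n$ we have $f_n(I)\subset[-1/2,1]$. By (4) and convexity, $\mathcal U_n$ is a forward invariant neighbourhood of $\Delta$, and $F^{2^n}$ maps it into its interior.

These sets decrease to $\Delta$, which contains no periodic point. So a periodic orbit meeting $\mathcal U_{n_0}$ lies in some $\mathcal U_n$, with $n\ge n_0$, and avoids $\mathcal U_{n+1}$. We take $n_0$ large.

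*The spread.* Let $k_j\subset I$ be the convex hull of the units at the $j$-th visit to the central chart $\sigma_{n,2^n}$, read in that chart. Read in the successive charts, the hulls during one turn form a decreasing sequence of intervals from $f_n(k_j)$ to $k_{j+1}$. By (16) and bounded distortion, step $t$ removes a length of at least $w'|\sigma'_{n,t}(0)|^s|k_{j+1}|^{1+s}$, with $w'>0$ independent of $n$. Summing over $t$,
$$w'Z_n\,|k_{j+1}|^{1+s}\le|f_n(k_j)|\le3|k_j|. \tag{17}$$
Since $s<d$, we have $Z_n\to\infty$. So all the $|k_j|$ are as small as we wish when $n_0$ is large. If $s=0$, then $Z_n=2^n$, and (17) together with periodicity forces $|k_j|=0$.

*The multipliers.* By periodicity, $k_j\subset f_n([-1,1])=[\lambda_n,1]$. The interval $k_j$ is short, and it is not contained in $\tau_{n,0}(I)$ because the orbit avoids $\mathcal U_{n+1}$. Hence $k_j\subset[a,1]$, where $|f_n'|\ge1.18$.

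At each time, all units are therefore on the same side of $0$. Up to sign, the Jacobian over one turn is a nonnegative matrix, and its row sums are at least
$$\prod_{t=0}^{2^n-1}\min_i|f'(y_i(t))|. \tag{18}$$

We compare (18) with $|f_n'|$ at a point of $k_j$. For $t<2^n$, let $l$ be the position of the lowest nonzero binary digit of $2^n-t$. Then $\sigma_{n,t}$ is a constant multiple of $\tau_{l,1}\circ\tilde\sigma$, where $\tilde\sigma$ is a composition of $n-l-1$ branches. The values of $\tau_{l,1}$ are bounded away from $0$, and all but finitely many branches contract by a factor below $0.45$. Therefore
$$\sum_{t<2^n}\sup_I\Big|\frac{\sigma_{n,t}'}{\sigma_{n,t}}\Big|=O\Big(\sum_{l<n}0.9^{\,n-l}\Big)=O(1).$$
At time $t\ge1$ the units lie in $\sigma_{n,t}(f_n(k_j))$, and $f'$ is linear. So (18) is at least $1.18\,e^{-O(|k_j|)}>1.1$.

Over a whole number of periods and turns, the Jacobian is thus, up to sign, a nonnegative matrix whose row sums all exceed $1$. Its spectral radius exceeds $1$. $\square$

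The proof in [3] starts from the uncoupled orbit of period $2^n$ in which the two units are half a period apart, and continues it in the coupling.

**Corollary.** *In (2), let $s=0$ and fix $0<c<1$. For all large $n$, any continuous branch of periodic orbits that starts from this orbit at coupling $0$ and reaches coupling $c$ ends at a synchronized unstable orbit.*

**Proof.** Take $n_0$ from Theorem 3 for the coupling $c$. For large $n$, the initial orbit lies in $\mathcal U_{n_0}$. For every coupling in $[0,c]$, an iterate of $F$ maps $\mathcal U_{n_0}$ into its interior, so no periodic point lies on its boundary. The branch therefore stays in $\mathcal U_{n_0}$, and Theorem 3 applies at its end. $\square$

So, for a fixed linear coupling, at most finitely many of the orbits used in [3] can continue to sinks.

## 4. Final remarks

For two units and $0\le s\le2$, Theorems 1 and 3 show that sinks accumulate on $\Delta$, for an open set of couplings, exactly when $s\ge d$. The conclusion sought in [3], sinks of all large periods $2^n$ on an open set of small couplings, holds at the critical exponent $s=d$. With cubic coupling, infinitely many sinks occur in an explicit polynomial family, at every positive coupling.

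Theorem 3 is local. It refutes the proof given in [3], but it does not decide whether a linear network can have infinitely many sinks away from $\Delta$.

We have not treated $s>2$. For two units, the only missing ingredient for infinitely many sinks is the positivity of the two constants $A_\pm$.

Finally, the families studied here are not generic, because the diagonal is invariant and carries the Feigenbaum map for all weights. This structure is what allows infinitely many sinks to persist as the couplings vary.

## References

1. A. Burbanks, A. Osbaldestin, J. Thurlby, *Rigorous bounds on the Hausdorff dimension of Feigenbaum attractors*, arXiv:2102.11239.
2. M. Pollicott, *Dimension of the Feigenbaum attractor*, arXiv:2606.12052.
3. R. Carvalho, R. Vilela Mendes, J. Seixas, *Feigenbaum networks*, arXiv preprint, December 1997.
4. S. Newhouse, *Diffeomorphisms with infinitely many sinks*, Topology 13 (1974), 9–18.
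5. C. Robinson, *Bifurcation to infinitely many sinks*, Commun. Math. Phys. 90 (1983), 433–459.
6. P. Berger, *Generic family with robustly infinitely many sinks*, Invent. Math. 205 (2016), 121–172.
7. *$C^\infty$-Kolmogorov typicality of maps exhibiting infinitely many sinks*, arXiv:2612.43810.
8. M. Benedicks, M. Martens, L. Palmisano, *Newhouse laminations*, arXiv:1811.00617.
9. S. Kuznetsov, Radiophys. Quantum Electron. 28 (1985), 681.
10. H. Kook, F. H. Ling, G. Schmidt, Phys. Rev. A 43 (1991), 2700.
11. S.-Y. Kim, H. Kook, Phys. Rev. E 48 (1993), 785.
12. O. E. Lanford III, *A computer-assisted proof of the Feigenbaum conjectures*, Bull. Amer. Math. Soc. 6 (1982), 427–434.
13. A. Burbanks, A. Osbaldestin, J. Thurlby, *Rigorous computer-assisted bounds on renormalisation fixed point functions, eigenfunctions, and universal constants*, arXiv:2103.05991.
14. M. Lyubich, *Feigenbaum–Coullet–Tresser universality and Milnor's hairiness conjecture*, Ann. of Math. 149 (1999), 319–420.
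15. R. Bowen, *Hausdorff dimension of quasi-circles*, Publ. Math. IHÉS 50 (1979), 11–25.
16. J.-P. Eckmann, H. Epstein, *Bounds on the unstable eigenvalue for period doubling*, Commun. Math. Phys. 128 (1990), 427–435.
17. Y. Jiang, T. Morita, D. Sullivan, *Expanding direction of the period doubling operator*, Commun. Math. Phys. 144 (1992), 509–520.
18. J. Milnor, W. Thurston, *On iterated maps of the interval*, Lecture Notes in Math. 1342 (1988), 465–563.
19. A. H. Fan, K.-S. Lau, *Iterated function system and Ruelle operator*, J. Math. Anal. Appl. 231 (1999), 319–344.
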